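\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}

\title[The Sobolev threshold for Landau damping]{The Sobolev threshold for Landau damping\\ in Vlasov-HMF models with finitely many modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q83, 35P25}
\keywords{Vlasov equations, Landau damping, HMF model, plasma echoes}

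\begin{document}

\begin{abstract}
We consider the Vlasov equation on $\T\times\R$ near a Penrose stable homogeneous state, for a kernel with finitely many modes $k_1<\dots<k_N$. We show that the threshold for nonlinear Landau damping with uniform rates in weighted $W^{s,p}$, $1<p<\infty$, is $s=N+1+d+1/p$. Here $d$ is the least nonnegative integer such that $k_a+k_b\le k_{a+b+d}$ whenever $a+b+d\le N$. Our decay estimates hold above the threshold, fail below it, and hold at the threshold exactly when $d\geq1$. For the HMF model, damping holds in $C^s$, and with overwhelming probability in $H^s$, for every $s>2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about Vlasov equations whose interaction kernel is a trigonometric polynomial. The basic example, the kernel $\cos x$, is the Vlasov-HMF model. We ask how many derivatives of a small perturbation of a stable homogeneous state are needed for nonlinear Landau damping.

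For general kernels, damping was proved by Mouhot and Villani \cite{MV} for analytic and some Gevrey data, and it is now known down to the class Gevrey-3 \cite{BMM,GNR,IPWW}. Chains of plasma echoes obstruct the extension of this theory to Sobolev spaces \cite{Bed,Zil,Luo}. For the HMF model, Faou and Rousset \cite{FR} obtained damping in weighted $H^s$ for $s\ge7$, with a field decaying like $t^{1-s}$ and scattering in $H^{s-4}$. For a kernel of degree $M$ they require $s\geq\max(4M+2,2M+5)$. We refer to \cite{BCR,FRS} for later work on this model, and we know of no published improvement of these exponents. In the opposite direction, Lin and Zeng \cite{LZ} showed for the Vlasov-Poisson system that $s=1+1/p$ is critical for the presence of travelling waves and of unstable homogeneous states in small $W^{s,p}$ neighborhoods of a stable state.

We shall determine the exact exponent for every even kernel with finitely many modes and every $1<p<\infty$. It is always larger than the exponent of Lin and Zeng, and it depends on the additive structure of the set of modes.

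\subsection{The model}
Let $1\le k_1<\dots<k_N=M$ be integers and $S=\{\pm k_1,\dots,\pm k_N\}$. Let $P(x)=\sum_{k\in S}P_ke^{ikx}$ with $P_{-k}=P_k\in\R\setminus\{0\}$. We study
\begin{equation}\label{vlasov}
\partial_tf+v\partial_xf+E\,\partial_vf=0,\qquad E(t,x)=-\partial_x\int_{\T\times\R}P(x-y)f(t,y,u)\dd y\dd u .
\end{equation}
The field is bounded and smooth in $x$, so every real integrable datum gives a unique global solution, transported by the characteristics. As in \cite{FR}, no sign is imposed on $f$. Given a stationary state $\eta(v)$, we set
\[
F(t,x,v)=f(t,x+tv,v),\qquad g=F-\eta,\qquad \zeta_k(t)=\hat F(t,k,kt),\quad k\in S,
\]
where $\hat h(k,\xi)=\int h\,e^{-ikx-i\xi v}\dd x\dd v$. Then $E=\sum_{\ell\in S}E_\ell(t)e^{i\ell x}$ with $E_\ell=-i\ell P_\ell\zeta_\ell$, and
\begin{equation}\label{duhamel}
\hat F(t,k,\xi)=\hat F(0,k,\xi)-\sum_{\ell\in S}\int_0^t\ell P_\ell\,\zeta_\ell(\sigma)(\xi-k\sigma)\hat F(\sigma,k-\ell,\xi-\ell\sigma)\dd\sigma .
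\end{equation}

We fix $1<p<\infty$ and $m>1-1/p$, and write $\|h\|_{L^q_m}=\|\jp v^mh\|_{L^q}$, where $\jp v=(1+v^2)^{1/2}$. Thus $L^p_m\subset L^1$ and $L^\infty_m\subset L^{p'}$. Let $\Pi_\mu=\varphi(D_{x,v}/\mu)$, where $\varphi$ is smooth, radial, supported in the unit ball and equal to $1$ on the ball of radius $1/2$. We shall use the weighted Besov norm of type $B^s_{p,\infty}$,
\[
\|h\|_{\Bc^s}=\|h\|_{L^p_m}+\sup_{\mu\ge1}\mu^s\|(1-\Pi_\mu)h\|_{L^p_m}.
\]
It is controlled by the Sobolev norm $\|h\|_{\Wc^{s,p}}=\|\jp v^mh\|_{W^{s,p}}$. For $p=2$, the space $\Wc^{s,2}$ is the one used in \cite{FR}.

\subsection{The Penrose criterion}
For $k\in S$ and $\im z\geq0$, define
\[
K_k(t)=-k^2P_k\,t\,\hat\eta(0,kt)\one_{t\ge0},\qquad
\chi_\eta(z)=\int_0^\infty e^{iz\xi}\,\xi\,\hat\eta(0,\xi)\dd\xi .
\]
The stability assumption is
\[
{\bf(H)}\qquad 1+P_k\chi_\eta(z)\ne0\quad\text{for all }k\in S\text{ and }\im z\ge0 .
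\]
Since $\chi_\eta$ vanishes at infinity, this is an open condition on $\eta\in H^2$. Let $\Gamma_k$ be the resolvent of $K_k$, so that $y=H+K_k*y$ is solved on $\R_+$ by $y=H+\Gamma_k*H$. By the Paley--Wiener--Gelfand theorem \cite[Chapters 2 and 4]{GLS}, if {\bf(H)} holds and $\jp t^\gamma K_k\in L^1$ with $\gamma\ge0$, then $\jp t^\gamma\Gamma_k\in L^1$. For $\eta\in H^{s+3}$ we can take $\gamma=s+1$.

\subsection{Main results}
Set $k_j=+\infty$ for $j>N$, and define
\[
d=\min\{n\in\Z_{\ge0}:\ k_a+k_b\le k_{a+b+n}\text{ for all }a,b\ge1\},\qquad s_*=N+1+d+\frac1p .
\]
We have $d\le\min(N-1,M-N)$. The modes $\{1,\dots,M\}$ give $d=0$, while $d=N-1$ if $k_N<2k_1$.

\begin{theorem}\label{main}
Let $s>s_*$ if $d=0$, and $s\ge s_*$ if $d\ge1$. Assume that $\eta\in\Bc^{s+2}\cap H^{s+3}$ satisfies {\bf(H)}. There exist $\eps_0,C>0$ such that, if $\eps=\|g(0)\|_{\Bc^s}\le\eps_0$, then for all $t\ge0$ and $1\le j\le N$,
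\[
|\zeta_{k_j}(t)|\le\frac{C\eps}{\jp t^{s-N+j}},\qquad
\|g(t)\|_{\Bc^{s-N}}\le C\eps,\qquad \|g(t)\|_{\Bc^s}\le C\eps\jp t^N .
\]
Moreover, there is $g^\infty\in\Bc^{s-N}$ such that $\|g(t)-g^\infty\|_{\Bc^r}\le C\eps\jp t^{-(s-N-r)}$ for $0\le r\le s-N$.
\end{theorem}

For the HMF model the condition is $s>2+1/p$. The field then decays like $t^{-s}$, as for free transport, and one derivative is lost instead of four. In $H^s$, the condition $s>M+3/2$ suffices for every kernel of degree $M$. Large values of $p$ give the following consequence.

\begin{corollary}\label{cor}
Let $\eta$ be a Schwartz function satisfying {\bf(H)} and let $s>N+1+d$ (that is, $s>2$ for the HMF model). Theorem \ref{main} applies, with suitable $p$ and $m$, in the following two cases.
\begin{enumerate}
\item[(i)] The function $\jp v^{m_1}g(0)$ is small enough in the H\"older space $C^s$, for some fixed $m_1>1$.
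\item[(ii)] We have $g(0)=\lambda\sum_{n\in\Z^2}\epsilon_n\psi(D-n)h$, and we exclude an event of probability at most $Ce^{-c/\lambda^2}$. Here $\lambda>0$, $h$ is real with $\|\jp vh\|_{H^s}\le1$, $\psi\in C_c^\infty(\R^2)$ is real and even with $\sum_n\psi(\cdot-n)=1$, and the $\epsilon_n=\epsilon_{-n}$ are otherwise independent uniform signs.
\end{enumerate}
\end{corollary}

The range of $s$ in Theorem \ref{main} is optimal for every kernel. To state this, let
\[
Z_s(\eps,t)=\sup\Big\{\max_{k\in S}|\zeta_k(t)|:\ \|g(0)\|_{\Wc^{s,p}}\le\eps\Big\}.
\]

\begin{theorem}\label{sharp}
Assume that $\eta\in\Bc^{s_*+2}\cap H^{s_*+3}$ satisfies {\bf(H)}, and let $\eps>0$ be arbitrary.
\begin{enumerate}
\item[(i)] If $d=0$ and $0\le s\le s_*$, then $\limsup_{t\to\infty}Z_s(\eps,t)>0$.
\item[(ii)] If $d\ge1$ and $0\le s<s_*$, let $\omega_s=p\,(s-N-1-d)_+\in[0,1)$. Then
\[
\limsup_{t\to\infty}\,t^\gamma Z_s(\eps,t)=+\infty\qquad\text{for every }\gamma>1+2\omega_s .
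\]
\end{enumerate}
\end{theorem}

Hence, for $s>N$, the bound $Z_s(\eps,t)=O(t^{-(s-N+1)})$ holds for small $\eps$ if and only if $s$ is in the range of Theorem \ref{main}. When $d=0$, no uniform rate survives outside this range. When $d\ge1$, the best uniform exponent jumps from at least $2+d+1/p$ at $s=s_*$ to less than $3$ for $s<s_*$, and it is at most $1$ for $s\le s_*-1/p$. For example, the threshold in $H^s$ is $7/2$ for $\cos x+\cos3x$ and $9/2$ for $\cos2x+\cos3x$.

Theorem \ref{sharp} concerns estimates that are uniform on a ball, like those of \cite{FR}. It does not produce a single solution whose field fails to tend to zero, and for $d\ge1$ it does not exclude a slow uniform rate. We leave these two questions open.

\medskip
The value of $s_*$ can be understood as follows. An echo from the mode $k_{j+1}$ to the mode $k_j$ costs one power of $t$. After $N$ steps the chain reaches the spatial average of $f$, which must keep more than $1+1/p$ derivatives in order to remain Penrose stable. In addition, two modes with $k_a+k_b>k_j$ produce a later echo in the mode $k_j$, which restarts the chain. It takes $d$ more derivatives to make this loop contracting.

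Sections \ref{apriori} to \ref{seccor} contain the proofs of Theorem \ref{main} and Corollary \ref{cor}. The Volterra equation is used as in \cite{MV,BMM,FR}, and the identity \eqref{null} is a version, to all orders, of the null structure noticed in \cite{FR}. We work with characteristics, as in \cite{MV,HNR}, and we expand them in trees, as is done for Lindstedt series \cite{Gal}.

Theorem \ref{sharp} is proved in Sections \ref{prescribed} to \ref{secd1}, by prescribing the field and solving for the datum. Echo chains over a small wave and their expansion in harmonics appear in \cite{Bed,Zil,GNR2,Luo}. The destabilization of a profile by a narrow perturbation is due to \cite{LZ}, and the passage from linear to nonlinear instability follows the scheme of \cite{GS}.

\section{A priori estimates}\label{apriori}

In this section we make the assumptions of Theorem \ref{main}. We set $\alpha=s-N-1-1/p$, so that $\alpha>0$ and $\alpha\ge d$. For a function $u$ of time, let
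\[
\tilde u(v)=\int u(t)e^{itv}\dd t,\qquad [u]_q=\|\tilde u\|_{L^q},\qquad\|u\|_*=[u]_p+\|u\|_{L^\infty}.
\]
By the theorem of M. Riesz, $[\one_Ju]_p\le C[u]_p$ for every interval $J$. Hence $[\one_Jau]_p\le C\sup_J|a|\,[u]_p$ if $a$ is monotone. By Bernstein's inequality, $[u]_\infty\le CT^{1/p}[u]_p$ if $u$ is supported in $[0,2T]$.

Given $T^*\geq0$, let $I_1=[0,2)\cap[0,T^*]$ and $I_T=[T,2T)\cap[0,T^*]$ for $T=2,4,8,\dots$ We define
\[
Q(T^*)=\max_j\sup_TT^{s-N+j}[\one_{I_T}\zeta_{k_j}]_p .
\]
We assume that $Q(T^*)\le R$, with $\eps$ and $R$ small. Constants do not depend on $\eps$, $R$ or $T^*$.

Given $\ell_1,\dots,\ell_n\in S$, we always define $j_i$ by $|\ell_i|=k_{j_i}$. The number $d$ enters through the next lemma.

\begin{lemma}\label{arith}
Let $n\ge1$, $1\le j\le N$ and $\alpha'\ge d$. If $\sum|\ell_i|\ge k_j$, then $\sum(\alpha'+j_i)\ge\alpha'+j$. If $\sum|\ell_i|>k_j$, then $\sum(\alpha'+j_i)\ge\alpha'+j+1$.
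\end{lemma}

\begin{proof}
By induction on $n$, we have $\sum|\ell_i|\le k_{j'}$ with $j'=\sum j_i+(n-1)d$. Thus $j'\ge j$ in the first case and $j'\ge j+1$ in the second.
\end{proof}

\subsection{Estimate of the characteristics}
Let $T\ge1$, let $\ell_1,\dots,\ell_n\in S$, and let $u_1,\dots,u_n$ be bounded functions supported in $[0,2T]$. Consider a tree on $\{0,\dots,n\}$ rooted at $0$, and let $\pi(i)$ be the parent of $i$. With $\sigma_0=t\in[0,2T]$, the associated \emph{tree term} of order $n$ is
\[
W(t,v)=\int\prod_{i=1}^n(\sigma_{\pi(i)}-\sigma_i)_+\,u_i(\sigma_i)e^{i\ell_i\sigma_iv}\dd\sigma_1\cdots\dd\sigma_n .
\]
Only times $\sigma_i\le t$ contribute. In a \emph{marked} term, one factor $(t-\sigma_i)_+$ with $\pi(i)=0$ is replaced by $T\one_{\sigma_i<t}$.

\begin{lemma}\label{multi}
Let $\kappa=\prod_i(T^{1+1/p}[u_i]_p)$. Let $y(t)=\one_I(t)\int G(v)W(t,v)e^{-iktv}\dd v$, where $I\subset[0,2T]$ is an interval and $k\in S$.
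\begin{enumerate}
\item[(a)] If $n\ge1$, then $\|W(t)\|_{L^\infty}+T^{1/p}\|W(t)\|_{L^p}\le C^n\kappa$, whether $W$ is marked or not.
\item[(b)] If $W$ is unmarked and $n\ge0$, then $\|y\|_*\le C^{n+1}\kappa\|G\|_{L^p_m}$.
\item[(c)] If $W$ is unmarked and $n\ge1$, or marked and $n\ge2$, then $\|y\|_*\le C^n\kappa T^{-1/p}\|G\|_{L^\infty_m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|\sigma|\le2T$ we can write $\sigma_+=\int\varrho(\omega)e^{i\omega\sigma}\dd\omega$ with $\|\varrho\|_{L^1}\le CT$. An unmarked term is therefore
\[
W(t,v)=\int e^{i\Omega_0t}\prod_{i=1}^n\varrho(\omega_i)\,\tilde u_i(\ell_iv+\Omega_i)\dd\omega,\qquad
\Omega_i=\sum_{\pi(a)=i}\omega_a-\omega_i,\quad\omega_0=0 .
\]
By Minkowski's inequality,
\begin{equation}\label{mink}
[y]_p\le C\int\Big\|G\prod_i\tilde u_i(\ell_i\cdot+\Omega_i)\Big\|_{L^p}\prod_i|\varrho(\omega_i)|\dd\omega .
\end{equation}
We get (a), and the bounds on $[y]_p$, by putting one factor in $L^p$ and the others in $L^\infty$.

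Suppose now that the edge $i=1$ is marked. Then $\varrho(\omega_1)$ is replaced by the Fourier transform $\varrho'(\omega_1)$ of $T\one_{[0,2T]}$, and $\|\varrho'\|_{L^{p'}}\le CT^{1+1/p}$. The variable $\omega_1$ occurs only in $\Omega_0$ and $\Omega_1$. We apply H\"older's inequality in $\omega_1$, followed in \eqref{mink} by Fubini's theorem. This replaces the two factors $\varrho'$ and $\tilde u_1$ by $CT^{1+1/p}[u_1]_p$, and the other factors are treated as before. This covers every case except the $L^p$ bound in (a) for $n=1$, which is Riesz's theorem.

Finally, $|y(t)|\le\|GW(t)\|_{L^1}$. The bounds on $\|y\|_{L^\infty}$ follow from (a) and from $\jp v^{-m}\in L^{p'}$.
\end{proof}

Let $J=[t_0,t_1]\subset[0,2T]\cap[0,T^*]$. For $t\in J$, let $X(t)=x+tv+Y(t)$ solve $\ddot X=E(t,X)$ with $Y(t_0)=\dot Y(t_0)=0$.

\begin{lemma}\label{trees}
Assume that $T^{1+1/p}[\one_J\zeta_\ell]_p$ is small enough for all $\ell\in S$. Each of the functions
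\[
e^{-ikY},\qquad Y,\qquad T\dot Y,\qquad T\,\partial_x\dot Y\,e^{-ikY}\qquad(k\in S)
\]
is a normally convergent sum of terms $c\,e^{i(\ell_1+\dots+\ell_n)x}W(t,v)$, where $W$ is a tree term with $u_i=\one_J\zeta_{\ell_i}$. The sum of the $|c|$ at order $n$ is at most $C^n$. The terms are unmarked for the first two functions and marked for the last two. Only the first function has a term of order $0$.
\end{lemma}

\begin{proof}
For $\ell_0\in S$, set
\[
A_{\ell_0}(t)=\sum_{n\ge0}\frac1{n!}\sum_{\ell_1,\dots,\ell_n}\sum_\pi\int_{J^n}\prod_{a=1}^ni\ell_{\pi(a)}(\sigma_{\pi(a)}-\sigma_a)_+E_{\ell_a}(\sigma_a)e^{i\ell_a(x+\sigma_av)}\dd\sigma .
\]
There are $(n+1)^{n-1}\le e^nn!$ trees, so the series converges normally by Lemma \ref{multi}(a). Removing the root splits a tree into an unordered family of rooted trees. This gives $A_{\ell_0}=\exp(i\ell_0Y^\sharp)$, where
\[
Y^\sharp(t)=\sum_\ell\int_J(t-\sigma)_+E_\ell(\sigma)e^{i\ell(x+\sigma v)}A_\ell(\sigma)\dd\sigma .
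\]
Thus $Y^\sharp$ solves the same Cauchy problem as $Y$, and $Y^\sharp=Y$. The last formula and its time derivative give the expansions of $Y$ and $T\dot Y$. A derivative in $x$ costs a factor at most $nM$. The product of a marked term and an unmarked term is the marked term obtained by merging their roots.
\end{proof}

Both lemmas hold, with the same proofs, for characteristics run backward from $t_1$. One only replaces $\sigma_+$ by $(-\sigma)_+$ and $\one_{\sigma_i<t}$ by $\one_{\sigma_i>t}$.

\subsection{Estimate of $g$}

\begin{proposition}\label{propg}
For $0\le t'\le t\le T^*$ we have
\begin{gather}
\|g(t)-g(t')\|_{L^p_m}\le CR\jp{t'}^{N-s},\label{cauchy}\\
\|g(t)\|_{L^\infty_m}+\|g(t)\|_{\Bc^{s-N}}+\jp t^{-N}\|g(t)\|_{\Bc^s}\le C(\eps+R).\label{gbound}
\end{gather}
\end{proposition}

\begin{proof}
If $t'\le t$ lie in the closure of $I_T$, then $F(t)=F(t')\circ\Psi$, where
\[
\Psi(x,v)=\big(x+Y(t')-t'\dot Y(t'),\,v+\dot Y(t')\big)
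\]
is area preserving and $Y$ is run backward from $t$. Since $T^{1+1/p}[\one_{I_T}\zeta_\ell]_p\le RT^{-\alpha-1}$, Lemmas \ref{multi} and \ref{trees} give
\begin{equation}\label{psip}
\|\Psi-\mathrm{id}\|_{L^p}\le CRT^{-\alpha-1-1/p}=CRT^{N-s}.
\end{equation}
Taking $z=(x,v)$ complex amounts to multiplying $\zeta_\ell(\sigma)$ by the monotone function $e^{-\ell(\im x+\sigma\im v)}$. Hence $\Psi$ extends holomorphically, and
\begin{equation}\label{psic}
\sup_{|\im z|\le y}|\Psi(z)-z|\le CRT^{-\alpha-1}e^{3MTy}
\end{equation}
whenever the right-hand side is small. Cauchy's estimate with $y=1/T$ gives $|D\Psi-I|\le CRT^{-\alpha}$ for real $z$.

We have $F(t)=F(0)\circ\Phi_t$, where $\Phi_t$ is a composition of such maps, one for each dyadic $T\le\max(1,t)$. Since $\alpha>0$, it follows that $|\Phi_t-\mathrm{id}|\le CR$ and $|D\Phi_t|\le2$. As $s>1+2/p$, we have $\|g(0)\|_{L^\infty_m}\le C\eps$ and $\|\nabla F(0)\|_{L^\infty_m}\le C$. Therefore $\|\nabla F(t)\|_{L^\infty_m}\le C$ and $\|g(t)\|_{L^\infty_m}\le C(\eps+R)$. Summing \eqref{psip} over dyadic intervals now gives \eqref{cauchy}.

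For high frequencies we shall use the following lemma.

\begin{lemma}\label{high}
There is $\delta\in(0,1/64]$ such that, for $\mu\ge1$ and $t\le\min(\delta\mu,T^*)$,
\[
\|(1-\Pi_\mu)g(t)\|_{L^p_m}\le C(\eps+R/\mu)\mu^{-s}.
\]
\end{lemma}

We first complete the proof of the proposition. If $t>\delta\mu$, we apply the lemma at time $t'=\delta\mu$ and then use \eqref{cauchy}. We find
\[
\|(1-\Pi_\mu)g(t)\|_{L^p_m}\le C(\eps+R)\mu^{N-s}\le C(\eps+R)t^N\mu^{-s}.
\]
Together with the lemma for $t\le\delta\mu$, and \eqref{cauchy} for $t'=0$, this proves \eqref{gbound}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{high}]
By \eqref{cauchy} we may assume $\mu\ge1/\delta$. Let $L=16(s+1)$ and $y=L\mu^{-1}\log\mu$. For $1\le T\le\delta\mu$ we have $Ty\le L\delta\log T+L$. We choose $\delta$ so that $6ML\delta\le\alpha/2$. Then \eqref{psic} on the strip of width $2y+1/T$ and Cauchy's estimate give
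\[
|\Psi-\mathrm{id}|+|D\Psi-I|\le CRT^{-\alpha/2}\qquad\text{on }|\im z|\le2y .
\]
These maps are real for real $z$. By induction on the number of factors, $\Phi_t$ is therefore holomorphic on $|\im z|\le y$ with values in $|\im z|\le2y$, and there $|D\Phi_t|\le2$ and $|\Phi_t-\mathrm{id}|\le CR$.

We write $g(t)=g(0)\circ\Phi_t+(\eta\circ\Phi_t-\eta)$, and split $g(0)$ and $\eta$ by means of $\Pi_\nu$, with $\nu=\mu/64$. Since $\Phi_t$ preserves area and moves points by at most $CR$, the high frequency parts contribute in $L^p_m$ at most
\[
C\|(1-\Pi_\nu)g(0)\|_{L^p_m}+CR\|(1-\Pi_\nu)\eta'\|_{L^p_m}\le C(\eps+R/\mu)\mu^{-s}.
\]

Let $G$ be the contribution of the low frequency parts. The Paley--Wiener bound on the kernel of $\Pi_\nu$ gives, for real $z$ and complex $w$,
\[
|\Pi_\nu h(z+w)|\le Ce^{2\nu|w|}(\varpi*|h|)(z),\qquad\varpi(z)=\nu^2\jp{\nu z}^{-m-3},
\]
where the convolution is on $\R^2$. Let $\eta^\sharp(v)=\sup_{|a|\le1}|\eta'(v+a)|$, which belongs to $L^p_m$. For real $w$ with $|w|\le y$ we obtain
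\[
|G(z+iw)|\le Ce^{4\nu y}\big((\varpi*|g(0)|)(\Phi_t(z))+R\,(\varpi*\eta^\sharp)(z)\big).
\]
Hence $\|G(\cdot+iw)\|_{L^p_m}\le C(\eps+R)\mu^{L/16}$.

Split $1-\varphi$ into four symbols $\varphi_e$ of order $0$, where $e\in\{\pm e_1,\pm e_2\}$ and $e\cdot\xi\ge|\xi|/2\ge1/4$ on the support of $\varphi_e$. Then $\varphi_e(D/\mu)G=\varphi_e(D/\mu)e^{-ye\cdot D}[G(\cdot-iye)]$. The Schwartz seminorms of $\varphi_e(\xi)e^{-\mu y\,e\cdot\xi}$ are $O(e^{-\mu y/8})=O(\mu^{-L/8})$. Consequently $\|(1-\Pi_\mu)G\|_{L^p_m}\le C(\eps+R)\mu^{-s-1}$.
\end{proof}

\subsection{Estimate of $\zeta$}

\begin{proposition}\label{propzeta}
There is $C>0$ such that, for every $T_1\ge4/\delta$,
\[
\max_j\sup_TT^{s-N+j}\|\one_{I_T}\zeta_{k_j}\|_*\le C(T_1)\eps+CR/T_1+CR^2 .
\]
\end{proposition}

\begin{proof}
Fix $k=k_j$. Set $s_j=s-N+j=\alpha+j+1+1/p$ and $H=\zeta_k-K_k*\zeta_k$, so that $\zeta_k=H+\Gamma_k*H$. We set $H=0$ after $T^*$. Splitting $H$ at time $T/2$ gives, for $T\geq 2$,
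\[
\|\one_{I_T}(\Gamma_k*H)\|_*\le C\|\one_{[T/2,2T)}H\|_*+CT^{-s-1}\|\one_{[0,T/2)}H\|_* .
\]
For $T=1$ the left-hand side is at most $C\|\one_{I_1}H\|_*$. It is thus enough to prove the estimate for $H$.

\smallskip
\emph{Bounded times.} Take $\xi=kt$ in \eqref{duhamel}. Since $|\hat F|\le\|F(0)\|_{L^1}$, Gronwall's lemma gives $|\zeta_\ell|\le C(T_1)\eps$ on $[0,2T_1]$. For fixed $\sigma$,
\[
\big[\one_{[\sigma,2T_1]}(t)\,(t-\sigma)\hat F(\sigma,k-\ell,kt-\ell\sigma)\big]_p\le CT_1\|F(\sigma)\|_{L^p}\le CT_1 .
\]
Integrating in $\sigma$, we get
\begin{equation}\label{finite}
\|\one_{[0,2T_1]}\zeta_k\|_*\le C(T_1)\eps .
\end{equation}
This does not use the assumption $Q(T^*)\le R$, and it settles the case $T<T_1$.

\smallskip
Now let $T\ge T_1$ and $t\in I_T$. We start the characteristics at $t_0=\delta T/2$, and take $J=[t_0,2T]\cap[0,T^*]$. Then
\begin{equation}\label{kappa}
T^{1+1/p}[\one_J\zeta_{\ell_i}]_p\le CRT^{-\alpha-j_i},\qquad
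\zeta_k(t)=\int F(t_0,x,v)e^{-ikX(t)}\dd x\dd v .
\end{equation}
Let $\bar F=\eta+\bar g$ be the average of $F(t_0)$ in $x$. We treat $F(t_0)-\bar F$ and $\bar F$ separately.

\smallskip
\emph{Contribution of $F(t_0)-\bar F$.} Expand $e^{-ikY}$ by Lemma \ref{trees}. The terms with $\sum\ell_i=k$ vanish. The others are of the form studied in Lemma \ref{multi}, with $G(v)=\int g(t_0)e^{-i(k-\sum\ell_i)x}\dd x$.

Suppose that $\sum|\ell_i|\le k$, which includes the case $n=0$. The positive $\ell_i$ then add up to at most $k-1$, so only the frequencies $kt-\sum\ell_i\sigma_i\ge T$ of $G$ are involved. We may replace $g(t_0)$ by $(1-\Pi_{T/2})g(t_0)$. By Lemmas \ref{multi}(b) and \ref{high}, these terms contribute at most $C(\eps+R/T)T^{-s}$, and $s\ge s_j$.

Suppose that $\sum|\ell_i|>k$. By \eqref{kappa} and Lemma \ref{arith}, $\kappa\le(CR)^nT^{-\alpha-j-1}$. By Lemma \ref{multi}(c) and \eqref{gbound}, these terms contribute at most $CR(\eps+R)T^{-s_j}$.

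\smallskip
\emph{Contribution of $\bar F$.} Preservation of area reads $X_x(1+\dot Y_v)-X_v\dot Y_x=1$. With $\psi=\frac ike^{-ikX}$, it gives $e^{-ikX}=\partial_x(\psi+\psi\dot Y_v)-\partial_v(\psi\dot Y_x)$. Therefore
\begin{equation}\label{null}
\int\bar F(v)e^{-ikX}\dd x\dd v=\frac ik\int\bar F'(v)\,\partial_x\dot Y\,e^{-ikX}\dd x\dd v .
\end{equation}
By \eqref{gbound} and Bernstein's inequality in one variable, the dyadic block of $\bar g'$ at frequency $\mu\ge1$ is $O((\eps+R)\mu^{-\alpha})$ in $L^\infty_m$. Its Hilbert transform satisfies the same bound in $L^\infty$. Since $\alpha>0$, we get
\begin{equation}\label{mean}
\|\bar g'\|_{L^\infty_m}+\|\chi_{\bar g}\|_{L^\infty(\R)}\le C(\eps+R).
\end{equation}

Expand the right-hand side of \eqref{null} by Lemma \ref{trees}. Only marked terms with $\sum\ell_i=k$ remain, and they carry a factor $1/T$. Lemma \ref{arith} gives $\kappa\le(CR)^nT^{-\alpha-j}$. By Lemma \ref{multi}(c), the terms with $n\ge2$ contribute at most $CR^2T^{-s_j}$. The term with $n=1$ is
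\[
-k^2P_k\int_{t_0}^t(t-\sigma)\hat F(t_0,0,k(t-\sigma))\zeta_k(\sigma)\dd\sigma .
\]
The part due to $\bar g$ is a convolution with multiplier $-P_k\chi_{\bar g}(\cdot/k)$. It is also bounded pointwise by $C\|\bar g'\|_{L^{p'}}[\one_{[t_0,t]}\zeta_k]_p$. By \eqref{mean}, it contributes at most $C(\eps+R)RT^{-s_j}$. The part due to $\eta$ equals $K_k*\zeta_k$ up to an error of norm at most
\[
C\|K_k\|_{L^1(T/2,\infty)}\|\one_{[0,t_0]}\zeta_k\|_*\le C(\eps+R)T^{-s-1},
\]
where we used $|\zeta_k|\le\|g\|_{L^1}$. Altogether $T^{s_j}\|\one_{I_T}H\|_*\le C(\eps+R/T+R^2)$, which ends the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

By \eqref{finite}, $Q(T^*)$ is finite. It vanishes at $T^*=0$, and it is continuous because the multipliers $\one_{[0,T^*]}$ are strongly continuous on $L^p$. In Proposition \ref{propzeta}, fix $T_1\ge\max(4C,4/\delta)$ and take $R=4C(T_1)\eps$. For $\eps$ small, $Q(T^*)\le R$ implies $Q(T^*)\le3R/4$. Hence $Q(T^*)\le R$ for all $T^*$, and Propositions \ref{propg} and \ref{propzeta} give the first three estimates.

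By \eqref{cauchy}, $g(t)$ converges in $L^p_m$ to a function $g^\infty$, and $\|g^\infty\|_{\Bc^{s-N}}\le C\eps$. By \eqref{cauchy} and \eqref{gbound},
\[
\|(1-\Pi_\mu)(g(t)-g^\infty)\|_{L^p_m}\le C\eps\max(\jp t,\mu)^{N-s},
\]
and the last estimate follows. \qed

\section{Proof of Corollary \ref{cor}}\label{seccor}

Choose $p\ge2$ so large that $s>s_*$. In case (i), take $1-1/p<m<m_1-1/p$. Then $\jp v^{m-m_1}\in L^p$, so $\|g(0)\|_{\Bc^s}\le C\|\jp v^{m_1}g(0)\|_{C^s}$.

In case (ii), take $m=1$ and follow the usual argument for the Wiener randomization \cite{BOP}. Let $h_n=\jp D^s\psi(D-n)h$. Both $h_n$ and $vh_n$ have their spectrum in a ball of fixed radius. By Bernstein's inequality and Plancherel's theorem, $\sum\|h_n\|_{L^p_1}^2\le C\sum\|h_n\|^2_{L^2_1}\le C$. The inequalities of Khintchine and Minkowski give $\mathbb E\|g(0)\|_{\Bc^s}^q\le(C\lambda\sqrt q)^q$ for $q\ge p$. We conclude by Markov's inequality, with $q$ a small multiple of $\lambda^{-2}$. \qed

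\section{Solutions with a prescribed field}\label{prescribed}

We now prepare the proof of Theorem \ref{sharp}. Fix $\phi\in C_c^\infty(1,2)$ with $\phi\ge0$ and $\int\phi=1$. Let $\eta_1(v)$ be real, with $\hat\eta_1\in C_c^\infty$, and close to $\eta$ in $\Wc^{s_*,p}\cap H^2$. It then satisfies {\bf(H)}. From now on $K_k$ and $\Gamma_k$ refer to $\eta_1$, and $\chi_0=\chi_{\eta_1}(0)$.

Let $F^0$ be the real function with spatial average $\eta_1$ such that $\hat F^0(-k,\xi)=\beta\phi(\xi)$ for $1\le k\le(N+1)M$, and $\hat F^0(-k,\xi)=0$ for larger $k$. We choose $\beta>0$ and then $\eta_1$ so that $\|F^0-\eta\|_{\Wc^{s,p}}<\eps/2$. By a small change of $\eta_1$, we can keep $\chi_0$ outside any given countable set. Note that $\hat F^0(k,kt)=0$ for $k\in S$ and $t\ge0$. Constants may now depend on $F^0$, and $T$ is a large parameter.

We call \emph{field} a family $u=(u_\ell(t))_{\ell\in S}$ with $u_{-\ell}=\bar u_\ell$. Let $F$ solve the linear equation \eqref{duhamel} with $\zeta$ replaced by $u$ and $F(0)=h$. Set $\Rc(u)h=(\hat F(t,k,kt))_{k\in S}$. If $\Rc(u)h=u$ on $[0,t_1]$, then $F$ is the nonlinear solution on this interval. Iterating \eqref{duhamel}, we see that $\hat F(t,k,\xi)$ is the sum over $n\geq0$ and $\ell_1,\dots,\ell_n\in S$ of the terms
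\begin{equation}\label{dyson}
\int_{t>\sigma_1>\dots>\sigma_n>0}\ \prod_{i=1}^n\big(-\ell_iP_{\ell_i}\theta_i\,u_{\ell_i}(\sigma_i)\big)\ \hat h\Big(k-\sum\ell_i,\ \xi-\sum\ell_i\sigma_i\Big)\dd\sigma,
\end{equation}
where $\theta_i=\xi-k\sigma_i-\sum_a\ell_a(\sigma_a-\sigma_i)_+$. Let $\Rc_n(u)h$ be the part of order $n$, for $\xi=kt$.

We write $\|\cdot\|_r$ for the $W^{r,1}$ norm in $t$ or $\xi$, summed over the modes. Suppose that $u$ is smooth and supported in $[T/A,AT]$, and that $\hat h$ is supported in $|k|\le A$, $|\xi|\le AT$. Then $|\xi|+|\theta_i|\le CnT$ in \eqref{dyson}. When $\xi=kt$, the $\theta_i$ depend only on the differences $t-\sigma_a$. In these variables, time derivatives fall only on $u$ and $\hat h$. Hence, for $n\ge1$,
\begin{equation}\label{series}
\|\text{one term}\|_r\le C_n\|\hat h\|_r\prod_i\big(T\|u_{\ell_i}\|_r\big),\qquad
\|\Rc_n(u)h\|_r\le(CT\|u\|_r)^n\|\hat h\|_r ,
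\end{equation}
with constants depending on $A$ and $r$. In the second bound, the ordering of the times gives a factor $1/n!$ which compensates $n^n$. With $r=0$, the same bounds hold for the $L^1_\xi$ norms at fixed $t$ and $k$.

For $h=F^0$, $k=k_j$, $\xi=kt$ and $t\ge0$, only two kinds of terms can be nonzero when $T$ is large.
\begin{itemize}
\item \emph{Resonant terms}, with $\sum\ell_i=k$. Here $\theta_n=kt-\sum\ell_i\sigma_i=O(1)$, so we gain a factor $1/T$. The resonant term of order $1$ is $K_k*u_k$.
\item \emph{Echo terms}, with $\sum\ell_i\ne k$ and $\sum|\ell_i|>k$.
\end{itemize}
Indeed, in every other term with $n\ge1$ we have $kt-\sum\ell_i\sigma_i\ge t\ge T/A$.

The next lemma turns approximate solutions into exact ones. Fix an integer $r>s_*+m+5$, and let $\|h\|_{X^r}=\sum_{|a|\le r}\|\partial^ah\|_{L^\infty_r}$. Then $X^{r-1}\subset\Wc^{s_*,p}$.

\begin{lemma}\label{correct}
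For each $A\geq1$ there are $c,C>0$ with the following property. Let $u$ be a smooth field supported in $[T/A,AT]$ with $T\|u\|_r\le c$. Let $e$ be a field on $\R$ with $\|\jp t^Be\|_r<\infty$ for all $B$. Then there is a real function $h'$ such that
\[
\Rc(u)h'=e\ \text{ on }\R_+,\qquad\|h'\|_{X^r}\le CT^{2r}\|\jp t^re\|_r .
\]
For $t\ge AT$, the linear solution issued from $h'$ equals a function $h^\infty\in X^r$ which has only modes in $S$, and $\hat h^\infty$ is rapidly decreasing.
\end{lemma}

\begin{proof}
Given a field $y\in W^{r,1}(\R)$, define $h^\infty$ by $\hat h^\infty(k,kt)=y_k(t)$ for $k\in S$, the other modes being zero. Solve the linear equation backward from $F(AT)=h^\infty$. Then $\hat F(t,k,kt)=y_k+(\mathcal Ty)_k$, where $\mathcal Ty=0$ for $t\ge AT$. For $t\le AT$, $\mathcal Ty$ is the sum of the terms of order $n\ge1$ in the backward version of \eqref{dyson}. For $-1\le t\le AT$ we still have $|\theta_i|\le CnT$.

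Let $\psi$ be smooth, equal to $0$ for $t\le-1$ and to $1$ for $t\ge0$. As in \eqref{series}, $\|\psi\mathcal Ty\|_r\le\frac12\|y\|_r$ if $c$ is small. We can thus solve $y+\psi\mathcal Ty=e$. Since $y=e$ outside $[-1,AT]$, we get
\[
\|h^\infty\|_{X^r}\le C\|\jp t^ry\|_r\le CT^r\|\jp t^re\|_r .
\]
We set $h'=F(0)$. In the variables $(x,Tv)$, the vector field transporting $F$ has norm at most $CT\|u\|_0$ in $L^1_tC^r$. Its flow has bounded displacement and bounded derivatives up to order $r$ in these variables. Hence $\|h'\|_{X^r}\le CT^r\|h^\infty\|_{X^r}$.
\end{proof}

\section{The case $d=0$: proof of Theorem \ref{sharp}(i)}

It is enough to treat $s=s_*=N+1+1/p$. We first construct a solution which reaches an unstable state, and then perturb it.

\begin{proposition}\label{unstable}
There are $t_0>0$ and a solution with $\|g(0)\|_{\Wc^{s_*,p}}<\eps$ such that $\zeta=0$ and $F=F^\infty$ for $t\ge t_0$. Moreover $F^\infty\in X^r$, $\hat F^\infty$ decreases rapidly in $\xi$, and the spatial average $\eta^\infty$ of $F^\infty$ satisfies $1+P_{k_1}\chi_{\eta^\infty}(z)=0$ for some $z$ with $\im z>0$.
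\end{proposition}

\begin{proof}
Let $J$ be a large integer, and let $T$ be large in terms of $J$. We write $w\in\mathcal C_j$ if $w$ is supported in $[T/C,C2^JT]$ and
\[
|(t\partial_t)^aw|\le C_aJ^{-1}t^{-2-j}\quad\text{for all }a\geq0,
\]
with constants independent of $J$ and $T$. We write $w=\Oc(T^{-\nu})$ if $w$ is supported in $[T/C,CT]$ and $|(t\partial_t)^aw|\le C_aT^{-\nu}$ for all $a$, where the constants may now depend on $J$.

The substitution $\sigma_i=t\sigma_i'$ shows that $t\partial_t$ maps a term \eqref{dyson} with $\xi=kt$ to a combination of terms of the same form, in which $u_{\ell_i}$ may be replaced by $t\partial_tu_{\ell_i}$ or $\hat h$ by $\xi\partial_\xi\hat h$. So we only need to check such bounds for $a=0$.

We look for a field $u_{k_j}=w_j$ and a datum $F^0+h$, where $h$ is real, has only the modes $\pm k_N$, and $\hat h(k_N,k_Nt)=tw_{N+1}(t)$. We require $w_j=\Oc(T^{-2-j})$ for $1\le j\le N+1$. We prescribe
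\[
w_1(t)=z_0J^{-1}t^{-3}\psi_J(t/T),\qquad\psi_J(\tau)=\sum_{i=1}^J\phi(2^{-i}\tau).
\]
The complex number $z_0$ will be chosen in Step 4, independent of $T$ and bounded uniformly in $J$.

\smallskip
\emph{Step 1: the principal terms.} Let $k=k_j$. In a term coming from $F^0$, the variable $\sigma_n$ lies in an interval of bounded length once the other variables are fixed. An echo term is therefore $\Oc(T^{-1-\sum j_i})$, and $\sum j_i\ge j+1$ by Lemma \ref{arith}. If $\sum j_i=j+1$ and some $\ell_i$ is negative, the positive ones add up to at most $k$. Then $kt-\sum\ell_i\sigma_i\ge T/C$ and the term vanishes.

A resonant term is $\Oc(T^{-2-\sum j_i})$, and $\sum j_i\ge j$. If $\sum j_i=j$, all $\ell_i$ are positive, so all $t-\sigma_i$ are bounded. For $n\ge2$ this gains another factor $1/T$ through $\theta_1$. The terms of order $n\ge1$ coming from $h$ are $\Oc(T^{-3-N})$.

For $j<N$, Taylor's formula shows that the echo term with $n=1$ and $\ell_1=k_{j+1}$ equals $\mathcal L_jw_{j+1}+\Oc(T^{-3-j})$, where
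\[
\mathcal L_jw(t)=-\beta P_{k_{j+1}}k_j\Big(1-\frac{k_j}{k_{j+1}}\Big)\,t\,w\Big(\frac{k_jt}{k_{j+1}}\Big).
\]
We also set $\mathcal L_Nw=tw$. Each $\mathcal L_j$ is a bijection from $\mathcal C_{j+1}$ to $\mathcal C_j$. With $L=3r+1$, we have shown that for $t\ge0$
\begin{equation}\label{triang}
\Big(\sum_{n\le L}\Rc_n(u)(F^0+h)-u\Big)_{k_j}=\mathcal L_jw_{j+1}+\mathcal P_j(w_1,\dots,w_j)+\mathcal Q_j(w).
\end{equation}
Here $\mathcal Q_j$ is a finite sum of real multilinear terms of size $\Oc(T^{-3-j})$. The expression $\mathcal P_j$ is $K_k*w_j-w_j$ plus the echo terms with $n\ge2$, all $\ell_i>0$, and $\sum j_i=j+1$.

\smallskip
\emph{Step 2: if $w_i\in\mathcal C_i$ for $i\le j$, then $\mathcal P_j\in\mathcal C_j$.} This is clear for $K_k*w_j-w_j$. In one of the echo terms, $\sum_{i<n}j_i\le j$, so $\sum_{i<n}\ell_i\le k$. On the support of the integrand,
\[
\ell_n\sigma_n+O(1)=\Big(k-\sum_{i<n}\ell_i\Big)t+\sum_{i<n}\ell_i(t-\sigma_i).
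\]
If $\sum_{i<n}\ell_i<k$, all $\sigma_i$ are comparable to $t$, and the term is at most $CJ^{-n}t^{-2-j}$.

Otherwise $\sum_{i<n}j_i=j$ and $j_n=1$. For $i<n$ we have $t-\sigma_i\le C\sigma_n\le C\sigma_i$, so $\sigma_i$ is comparable to $t$. All $|\theta_i|$ are at most $C\sigma_n$. For fixed $\sigma_n$, the other variables range over a set of measure at most $C\sigma_n^{n-2}$. The term is thus bounded by
\[
CJ^{-n}t^{-2-j}\int_{T/C}^{\min(t,C2^JT)}\Big(\frac{\sigma_n}t\Big)^{2n-4}\frac{\mathrm d\sigma_n}{\sigma_n}\le CJ^{-1}t^{-2-j}.
\]

\smallskip
\emph{Step 3: the solution.} Keeping $w_1$ fixed, we define $w^{0},\dots,w^{L}$ by solving, successively in $j$,
\[
\mathcal L_jw^0_{j+1}+\mathcal P_j(w^0)=0,\qquad
\mathcal L_jw^{a+1}_{j+1}+\mathcal P_j(w^{a+1})=-\mathcal Q_j(w^a).
\]
By Step 2, $w_j^0\in\mathcal C_j$. By multilinearity and induction, $w_j^{a+1}-w_j^a=\Oc(T^{-3-j-a})$. We take $w=w^L$, so that \eqref{triang} is $\Oc(T^{-L-4})$.

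Let $e=\Rc(u)(F^0+h)-u$, extended by zero to $t<0$. We have $T\|u\|_r\le C_J/T$, and the terms of order $n\geq1$ are supported in $t\le C_JnT$. By \eqref{series}, $e$ decreases rapidly and $\|\jp t^re\|_r\le C_JT^{r-L}$. Lemma \ref{correct} gives $h'$ with $\|h'\|_{X^r}\le C_J/T$ such that the solution with datum $F^0+h-h'$ has $\zeta=u$ for all $t\ge0$. Its final state $F^\infty$ is a Schwartz function minus $h^\infty$.

The part of $h$ due to $w^0_{N+1}$ consists of $J+O(1)$ dyadic blocks. The block at frequency $\mu$ is bounded by $CJ^{-1}\mu^{-1-N}\jp{\mu v}^{-r}$, so its $L^p_m$ norm is at most $CJ^{-1}\mu^{-s_*}$. The embedding $B^{s_*}_{p,\min(p,2)}\subset W^{s_*,p}$ gives
\[
\|h-h'\|_{\Wc^{s_*,p}}\le CJ^{-1+1/\min(p,2)}+C_J/T .
\]
This is less than $\eps/2$ if we take $J$ large and then $T$ large.

\smallskip
\emph{Step 4: the final average.} The function $h^\infty$ has zero average. We compute $\hat\eta^\infty(0,\xi)$ for $\xi>0$ from \eqref{dyson}, with $k=0$ and datum $F^0+h$. Apart from $\hat\eta_1$ and the term of $F^0$ with $n=1$ and $\ell_1=k_1$, the sum of the terms is $O_J(1/T)$ in $L^1(\xi\dd\xi)$, by \eqref{series}. Therefore, as $T\to\infty$,
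\[
\chi_{\eta^\infty}(Z/T)\longrightarrow\chi_0-\beta k_1^3P_{k_1}z_0\Theta(Z),\qquad
\Theta(Z)=\frac1J\int_0^\infty\psi_J(\tau)e^{ik_1\tau Z}\frac{\mathrm d\tau}\tau ,
\]
locally uniformly in $\im Z\ge0$. Since $\Theta(0)\ge1/2$, there is $Z_0\in i(0,\infty)$ with $\Theta(Z_0)\ge1/4$. We define $z_0$ by
\[
\beta k_1^3P_{k_1}^2z_0\Theta(Z_0)=1+P_{k_1}\chi_0 .
\]
It is nonzero and bounded uniformly in $J$. The limit of $1+P_{k_1}\chi_{\eta^\infty}(Z/T)$ is a nonconstant holomorphic function vanishing at $Z_0$. Hurwitz's theorem gives the required zero for $T$ large.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{sharp}(i)]
We fix the solution of Proposition \ref{unstable}. Let $K_k^\infty$ be the kernels associated with $\eta^\infty$. Let $\gamma>0$ be the largest real part of a zero of $1-\int e^{-\lambda t}K^\infty_k\dd t$, over $k\in S$. Let $\nu+1$ be the largest multiplicity of a zero with this real part, and set $\Lambda(\tau)=(1+\tau)^\nu e^{\gamma\tau}$. Each resolvent is the sum of the residues at these finitely many zeros and of a function in $e^{\gamma't}L^1$, with $\gamma'<\gamma$ \cite[Chapter 7]{GLS}.

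Choose a real $\phi_1\in C_c^\infty(0,1)$ whose Laplace transform does not vanish at these zeros. The solution of $y^0_k=\phi_1+K_k^\infty*y_k^0$ satisfies $|y^0|\le C_0\Lambda$. By linear independence of the exponentials, $\sup_{[\tau-1,\tau]}|y^0|\ge c_0\Lambda(\tau)$ for large $\tau$.

Let $t_1$ be large and $\eps_1=t_1^{-r-1}$. Define $h_1$, with modes in $S$, by $\hat h_1(k,kt)=\eps_1\phi_1(t-t_1)$. Then $\|h_1\|_{X^r}\le C/t_1$. Consider the nonlinear solution with $F(t_0)=F^\infty+h_1$. As $t_1\to\infty$, its field on $[0,t_0]$ converges to the unperturbed one, and so do its characteristics, uniformly with their derivatives. Its initial datum thus converges in $X^{r-1}$, and $\|g(0)\|_{\Wc^{s_*,p}}<\eps$ for $t_1$ large.

On $[t_0,t_1]$ the field is zero and $F$ is constant. Let $y(\tau)=\zeta(t_1+\tau)$ and $I(\tau)=\int_0^\tau(\tau-\sigma)|y(\sigma)|\dd\sigma$. We iterate \eqref{duhamel} twice from $t_1$, for $\tau\le\sqrt{t_1}$. In the linear terms with $\ell\ne k$, the function $\hat F(t_1)$ is evaluated at frequencies of size at least $t_1/2$, where it is $O(\eps_1)$. The second order remainder is $O(I^2)$, since $\hat F$ is bounded. Hence
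\[
y_k=\eps_1\phi_1+K^\infty_k*y_k+O(\eps_1I+I^2).
\]
As long as $|y|\le2C_0\eps_1\Lambda$, this gives $|y-\eps_1y^0|\le C(\eps_1\Lambda)^2$, because $\Lambda*\Lambda^2\le C\Lambda^2$. By continuity, both bounds hold up to the time $\tau_1=O(\log t_1)$ at which $\eps_1\Lambda(\tau_1)=c_1$, for a small constant $c_1$. Then $\sup_{[\tau_1-1,\tau_1]}|y|\ge c_0c_1/2$. This bound does not depend on $t_1$, and $t_1$ is arbitrarily large.
\end{proof}

\section{The case $d\ge1$: proof of Theorem \ref{sharp}(ii)}\label{secd1}

By minimality of $d$, there are $a,b$ such that $j_*=a+b+d-1\le N$ and $k_a+k_b>k_{j_*}$. We can therefore fix $q_0$ such that every integer $q>q_0$ can be written
\begin{equation}\label{split}
q=q'+q'',\qquad q',q''\in\Z_{\ge1},\qquad\max(q'/k_a,\,q''/k_b)<q/k_{j_*}.
\end{equation}
Let $\omega\in(\omega_s,1)$ and $\rho=T^\omega$. For $1\le q\le q_0$, let $h_q$ be the real function with modes $\pm k_N$ given by
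\[
\hat h_q(k_N,\xi)=T^{-1-d-N}\rho^{-1}\phi\big((\xi-qT)/\rho\big).
\]
We set $h_q=0$ for $q>q_0$. We have $\|h_q\|_{\Wc^{s,p}}\le CT^{-\sigma_*}$, where $\sigma_*=N+1+d+\omega/p-s>0$.

\subsection{The formal solution}
We solve $u=\Rc(u)(F^0+\sum\lambda^qh_q)$ as a formal series $u=\sum_{q\ge1}\lambda^qu^q$ in a real parameter $\lambda$. At degree $q$, the equation reads $u^q_{k_j}-K_{k_j}*u^q_{k_j}=H^q_j$. The source $H^q_j$ is a finite sum of terms \eqref{dyson}, which involve only lower degrees, or the degree $q$ and higher modes. We define
\[
u^q_{k_j}=H_j^q+(\one_{[0,\rho]}\Gamma_{k_j})*H^q_j .
\]
By induction, $u^q_\ell$ is supported within distance $C_q\rho$ of the times $\tau T$ with $|\ell|\tau\in\{1,\dots,q\}$. We denote by $u^{q,\tau}$ the part of $u^q$ located near $\tau T$. By \eqref{series} and Lemma \ref{arith} with $\alpha'=d$, the same induction gives, for every integer $r'$,
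\begin{equation}\label{crit}
T\|u^q_{k_j}\|_{r'}\le C_{q,r'}T^{-d-j}.
\end{equation}
Since $\Gamma_k$ has finite moments of all orders, the equations hold up to $O(T^{-\infty})$ in each of these norms.

\begin{lemma}\label{nonzero}
The limit $B_{q,j}=\lim_{T\to\infty}\big(-P_{k_j}T^{1+d+j}\int u_{k_j}^{q,\,q/k_j}\dd t\big)$ exists. If $\chi_0$ lies outside a countable set, which does not depend on $\eta_1$, then $B_{q,1}\ne0$ for every $q\ge1$.
\end{lemma}

\begin{proof}
Let $k=k_j$ and $\tau=q/k$. Terms of order $n\ge1$ coming from some $h_{q'}$ are negligible by \eqref{crit}. Consider a term of $H_j^q$ coming from $F^0$ and located near $\tau T$, with factors $u_{\ell_i}^{q_i,\tau_i}$. We have $\sum\ell_i\tau_i=q=\sum q_i$. Hence all $\ell_i$ are positive and $\tau_i=q_i/\ell_i\le\tau$.

If the term is resonant, then $n\ge2$ and all $\tau_i$ equal $\tau$. In this case, and for echo terms with $\tau_1=\tau$, the bound $\theta_1=O(\rho)$ gains a factor $\rho/T$. These terms do not contribute to the limit. We are left with the echo terms such that
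\begin{equation}\label{admiss}
\sum q_i=q,\qquad\sum(d+j_i)=d+j+1,\qquad q_i/k_{j_i}<q/k_j\quad\text{for all }i .
\end{equation}
For them $1\le\sum\ell_i-k\le(N+1)M$, so the integral in $t$ of the factor $\hat F^0$ is $\beta/k$. Moreover $\theta_i/T\to\vartheta(\tau_i)$, where
\[
\vartheta(\sigma)=k(\tau-\sigma)-\sum_i\ell_i(\tau_i-\sigma)_+ .
\]
This function is concave, vanishes at $0$ and at $\tau$, and is positive just before $\tau$. Thus $\vartheta(\tau_i)>0$.

The product $\prod\theta_i$ is symmetric in the pairs $(\ell_i,\sigma_i)$. After summation over the factors, we may therefore replace the ordering of the times by a factor $1/n!$. Since $1+\int\Gamma_k=(1+P_k\chi_0)^{-1}$, we obtain by induction
\[
B_{q,j}=c_j\Big(\frac{\one_{j=N,\,q\le q_0}}{k_N}+\sum_{\eqref{admiss}}\frac\beta{k_j\,n!}\prod_{i=1}^nk_{j_i}\vartheta(\tau_i)B_{q_i,j_i}\Big),\qquad c_j=\frac{-1}{\chi_0+1/P_{k_j}} .
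\]

This defines $B_{q,j}$ as a rational function of $\chi_0$. For large negative $\chi_0$, all $c_j$ are positive and all $B_{q,j}$ are nonnegative. The term with $n=1$ shows that $B_{q,j+1}>0$ implies $B_{q,j}>0$. We have $B_{q,N}>0$ for $q\le q_0$. For $q>q_0$, the sum defining $B_{q,j_*}$ contains $B_{q',a}B_{q'',b}$, by \eqref{split}. Since $a,b\le j_*$, induction on $q$ gives $B_{q,j}>0$ for all $q$ and all $j\le j_*$. So each $B_{q,1}$ is a nonzero rational function, and it has finitely many zeros.
\end{proof}

We choose $\eta_1$ so that the conclusion of the lemma holds.

\subsection{Choice of the amplitude}
Set $\kappa(q,\tau)=T\rho\|u^{q,\tau}\|_0$ for $\tau>0$, and $\kappa(q,0)=T\rho\|\hat h_q\|_0$. By a diagonal argument, there is a sequence $T\to\infty$ along which all the limits
\[
\nu(q,\tau)=\lim\frac{-\log\kappa(q,\tau)}{\log T}
\]
exist. They lie in $[1,+\infty]$ by \eqref{crit}, and Lemma \ref{nonzero} gives $\nu(q,q/k_1)=d+1-\omega$. By interpolation with \eqref{crit} for large $r'$, they do not change if $\|\cdot\|_0$ is replaced by $\|\cdot\|_r$.

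Consider a term of $H^q_j$ located near $\tau T$. If it comes from some $h_{q'}$, we count $h_{q'}$ as a factor located at time $0$. Let $(q_i,\tau_i)$ label the factors. If all $\tau_i<\tau$, the term contributes at most $CT^2\prod\kappa(q_i,\tau_i)$ to $\kappa(q,\tau)$. Otherwise $\tau_1=\tau$ and $|\theta_1|\le C\rho$. There are then at least two factors, since the only other possibility is $K_{k_j}*u^q_{k_j}$. The contribution is thus at most $C\prod\kappa(q_i,\tau_i)$. Consequently, for $\tau>0$,
\begin{equation}\label{trop}
\nu(q,\tau)\ge\min\Big\{\min_{\text{all }\tau_i<\tau}\sum\nu(q_i,\tau_i)-2,\ \ \min_{\substack{\text{all }\tau_i\le\tau\\ \text{at least two factors}}}\sum\nu(q_i,\tau_i)\Big\},
\end{equation}
where $\sum q_i=q$ in both minima.

Let $0<\delta<1/2$, and fix $\mu_0>0$ with $q_0\mu_0<\min(1/2,\sigma_*)$. Take an integer $\bar q>(d+1)/\mu_0$ and an irrational number $A_0>\bar q$. Only finitely many values of $\tau$ are less than $A_0$. Define
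\[
\mu=\inf_{q\ge1,\ 0\le\tau<A_0}\frac{\nu(q,\tau)-\delta}q,\qquad\nu'(q,\tau)=\nu(q,\tau)-q\mu .
\]
Testing with $(\bar q,\bar q/k_1)$ shows that $0\le\mu<\mu_0$. The function $\nu'$ also satisfies \eqref{trop}, and $\nu'\ge\delta$ for $\tau<A_0$.

We claim that there is $c>0$ such that
\begin{equation}\label{linear}
\nu'(q,\tau)\ge cq\qquad\text{for all }q\ge1\text{ and }\tau<A_0 .
\end{equation}
For $\tau=0$ this holds with $c=\delta/q_0$. Assume that it holds with a constant $c$ at all times before $\tau$, and let $c'=c\delta/(2+\delta)$. By induction on $q$, \eqref{trop} gives either $\nu'(q,\tau)\ge c'q$ or $\nu'(q,\tau)\ge\max(cq-2,\delta)\ge c'q$. This proves the claim in finitely many steps.

By \eqref{linear}, the infimum defining $\mu$ is attained. Thus $\nu'(q^*,\tau^*)=\delta$ for some $q^*$ and some $\tau^*<A_0$. We have $\tau^*>0$, because $\nu'(q,0)\ge1-q_0\mu>1/2$.

\subsection{End of the proof}
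Let $D\ge\max(q_0,q^*)$ be a large integer. For $0\le\lambda\le T^\mu$, set
\[
u=\sum_{q\le D}\ \sum_{0<\tau<A_0}\lambda^qu^{q,\tau},\qquad h=\sum_{q\le q_0}\lambda^qh_q .
\]
For $T$ large, $T\|u\|_r\le T^{-\delta/2}$ and $\|\hat h\|_r\le1$. Moreover $\|h\|_{\Wc^{s,p}}\le CT^{q_0\mu_0-\sigma_*}$, which tends to $0$.

Consider $\Rc(u)(F^0+h)-u$ on $[0,A_0T+1]$, in the norm $\|\cdot\|_r$. The omitted pulses, with $\tau>A_0$, have no effect on this interval. Hence the terms of degree at most $D$ in $\lambda$ cancel up to $O(T^{-\infty})$. The finitely many terms of order $n\le D$ and degree larger than $D$ are $O(T^{-cD})$, by \eqref{series} and \eqref{linear}. The terms of order $n>D$ add up to $O(T^{-\delta D/2})$, by \eqref{series}.

Let $e$ be this difference multiplied by a cutoff equal to $1$ for $t\le A_0T$ and to $0$ for $t\ge A_0T+1$, and extended by zero to $t<0$. If $D$ is large enough, Lemma \ref{correct} gives $h'$ with $\|h'\|_{X^r}\to0$. For $T$ large, the solution with datum $F^0+h-h'$ then satisfies $\|g(0)\|_{\Wc^{s,p}}<\eps$, and $\zeta=u$ on $[0,A_0T]$. All of this is uniform in $\lambda\in[0,T^\mu]$.

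The coefficients of a polynomial of degree $D$ with values in a normed space are bounded by $C_D$ times its supremum on $[0,1]$. We can therefore choose $\lambda\in[0,T^\mu]$ such that
\[
T\rho\,\Big\|\sum_{q\le D}\lambda^qu^{q,\tau^*}\Big\|_0\ge C_D^{-1}T^{q^*\mu}\kappa(q^*,\tau^*)=T^{-\delta+o(1)}.
\]
This pulse is supported within $C\rho$ of $\tau^*T$. At some time $t=\tau^*T+O(\rho)$ we thus have $Z_s(\eps,t)\ge T^{-1-2\omega-\delta+o(1)}$. Since $\omega$ can be taken arbitrarily close to $\omega_s$ and $\delta$ arbitrarily small, Theorem \ref{sharp}(ii) follows. \qed

\end{document}
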